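\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A Short Proof of the Optimality of the Neyman-Pearson-Like Test for Zero-Rate Multiterminal Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe introduced a Neyman-Pearson-like test for zero-rate multiterminal hypothesis testing. He proved that it attains the optimal trade-off of the error exponents, and that it is second-order optimal among symmetric (type based) schemes. We give short, self-contained proofs of these results. The second-order converse is reduced to the central limit theorem by one elementary inequality on the probability of rectangles. No approximation by joint types and no differentiation of the projected relative entropy are needed. The argument also covers all schemes that send $o(\sqrt n)$ bits, symmetric or not, and this order cannot be enlarged in general. The test itself is obtained from a single convex program, and its exponents follow by a change of measure.
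\end{abstract}

\section{Introduction}

When one observer tests $P$ against $Q$ from $n$ independent samples, the asymptotic analysis takes only a few lines. Let $S$ be the log-likelihood ratio of the samples. The Neyman-Pearson test with threshold $\gamma$ has error probabilities $\alpha=P^n(S\le\gamma)$ and $\beta\le e^{-\gamma}$, while every test obeys
\begin{align}\label{eq:classic}
\beta\ge e^{-\gamma}\big[P^n(S\le\gamma)-\alpha\big]_+ .
\end{align}
The second-order term of the type II exponent, found by Strassen \cite{Strassen}, then follows from the central limit theorem.

In the multiterminal problem, which goes back to Berger \cite{Berger} and Ahlswede-Csisz\'ar \cite{AC}, the two components of the data are seen at different places and must be compressed before the decision. For zero-rate compression, Han \cite{Han} and Shalaby-Papamarcou \cite{SP} identified the type II exponent as a relative entropy minimized under marginal constraints. Amari-Han \cite{AH} explained the geometry of this minimization. The trade-off between the two exponents was determined by Han-Kobayashi \cite{HK} and Han-Amari \cite{HA}.

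Watanabe \cite{W} found a test for this problem that thresholds a sum of single-letter terms, as the Neyman-Pearson test does. He showed that it attains the Han-Kobayashi trade-off, and he determined the second-order exponent of symmetric schemes, which the test also attains. His construction rests on information geometry. His second-order converse combines a lower bound on the probability of type classes, a rounding lemma for joint types, a computation of the derivatives of the projected relative entropy, and a Taylor expansion on a typical set. We know of no other proof of that converse.

The purpose of this paper is to show that the multiterminal analysis can be nearly as short as the classical one. The main point is that \eqref{eq:classic} survives in the form
\begin{align}\label{eq:main}
\beta\ge e^{-\gamma}\bigg(\frac{\big[P^n(S\le\gamma)-\alpha\big]_+}{N}\bigg)^{2k}.
\end{align}
Here $S$ is Watanabe's statistic, $k$ does not depend on $n$, and $N$ counts the possible combinations of messages and marginal types. For a symmetric scheme $N$ is polynomial in $n$, so the central limit theorem finishes the proof as before. In fact $\log N=o(\sqrt n)$ suffices, which addresses a question on non-symmetric schemes raised at the end of \cite{W}.

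We prove all the theorems of \cite{W} about the test, under the same hypotheses. In the numbering of the arXiv version, these are the characterization of the test (Theorem~4), its error probabilities (Theorem~5), its exponents (Theorem~6), and the second-order theorem with its refined achievability bound (Theorem~7 and Remark~6). We also prove the large deviation converse, which \cite{W} quotes from \cite{HA}. Apart from elementary convex analysis, we use only the law of large numbers and the Berry-Esseen theorem.

Several ideas are borrowed. Passing to one rectangle of the acceptance region, and then to another distribution with the same marginals, is the plan of \cite{SP}, where it is carried out with the blowing-up lemma. Our Lemma~\ref{lem:rect} is a reverse hypercontractive inequality. Such inequalities are due to Borell \cite{Borell} and, on general finite spaces, to Mossel-Oleszkiewicz-Sen \cite{MOS}. The crude version we need has a direct proof, which we include. Liu-van Handel-Verd\'u \cite{LHV} introduced reverse hypercontractivity as a replacement for blowing-up in converse proofs. The closest applications are those of Sahasranand-Tyagi \cite{ST}, to rectangles in distributed correlation testing, and of Sreekumar et al.\ \cite{SHCB}, to zero-rate quantum testing against a product alternative. Reading a linear test off a convex program is also a familiar idea \cite{GJN}; see \cite{TXH} for one-dimensional statistics in type based distributed testing.

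Section~\ref{sec:problem} fixes the setting, and Section~\ref{sec:prelim} proves three lemmas. The test is constructed in Section~\ref{sec:test}, and its exponents are found in Section~\ref{sec:ld}. Section~\ref{sec:second} contains the second-order theorem, which does not depend on Theorems~\ref{thm:pair} and~\ref{thm:ld}. Section~\ref{sec:conclusion} discusses non-symmetric schemes.

\section{Problem Formulation}\label{sec:problem}

\subsection{Notation}

The alphabets $\cX$ and $\cY$ are finite, and logarithms are natural. Unless stated otherwise, distributions are on $\cX\times\cY$. We write $\Ex_W$ for expectation under $W$, $\mathsf t_{\bx}$ for the type of $\bx$, $\Phi$ for the standard normal distribution function, and $[t]_+=\max(t,0)$. The notation $W\approx W'$ means that $W_X=W'_X$ and $W_Y=W'_Y$. A \emph{rectangle} is a set $A\times B$ with $A\subseteq\cX^n$ and $B\subseteq\cY^n$.

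For a function $h$ on $\cX\times\cY$, let $S_n[h]=\sum_{i=1}^n h(x_i,y_i)$. We call $h$ \emph{additive} if $h(x,y)=h_1(x)+h_2(y)$. In that case $S_n[h]$ is determined by $(\mathsf t_{\bx},\mathsf t_{\by})$, and $\Ex_W h=\Ex_{W'}h$ whenever $W\approx W'$.

\subsection{Multiterminal Hypothesis Testing}

As in \cite{W}, the null hypothesis $P$ and the alternative $Q$ are positive, i.e., they have full support. A scheme $T_n$ consists of encoders $f_1:\cX^n\to\cM_1$ and $f_2:\cY^n\to\cM_2$ and a decoder that chooses a hypothesis from the two messages. If $\cA\subseteq\cX^n\times\cY^n$ is the set on which the null hypothesis is accepted, the error probabilities are
\begin{align}
\alpha[T_n]=P^n(\cA^c),\qquad \beta[T_n]=Q^n(\cA).
\end{align}
A sequence of schemes is \emph{zero-rate} if $\log|\cM_1||\cM_2|=o(n)$. It is \emph{symmetric} if $f_1(\bx)$ depends only on $\mathsf t_{\bx}$ and $f_2(\by)$ only on $\mathsf t_{\by}$. The projected relative entropy is
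\begin{align}\label{eq:E}
E(P\|Q):=\min\{D(\tilde P\|Q):\tilde P\approx P\}.
\end{align}

A \emph{cell} of $T_n$ is a nonempty level set of the map $(\bx,\by)\mapsto(f_1(\bx),\mathsf t_{\bx},f_2(\by),\mathsf t_{\by})$. Each cell is a rectangle on which the decision is constant, and so is $S_n[h]$ for every additive $h$. The number $N$ of cells satisfies
\begin{align}\label{eq:N}
N\le|\cM_1||\cM_2|(n+1)^{|\cX|+|\cY|}.
\end{align}
For a symmetric scheme, the factor $|\cM_1||\cM_2|$ can be dropped.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability of Rectangles}

For a positive distribution $W$, let $k(W):=1+\lceil 1/(2\min_{x,y}W(x,y))\rceil$.

\begin{lemma}\label{lem:rect}
If $W$ is positive and $W'\approx W$, then every rectangle $\cR$ satisfies
\begin{align}
W^n(\cR)\ge W'^{\,n}(\cR)^{2k(W)}.
\end{align}
\end{lemma}

\begin{proof}
Put $k=k(W)$ and $w=\min_{x,y}W(x,y)$. We show that, for $(X^n,Y^n)\sim W^n$ and all nonnegative functions $u,v$,
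\begin{align}\label{eq:rh}
\Ex\big[\big(u(X^n)v(Y^n)\big)^k\big]\ge\big(\Ex[u(X^n)]\,\Ex[v(Y^n)]\big)^k .
\end{align}
Taking indicator functions then gives $W^n(A\times B)\ge\big(W_X^n(A)W_Y^n(B)\big)^k$. This suffices, because $W_X^n(A)$ and $W_Y^n(B)$ are both at least $W'^{\,n}(A\times B)$.

Let $n=1$. We may assume $\Ex u=\Ex v=1$. Write $\max u=1+s$ and $\max v=1+t$ with $s,t\ge0$, and put $Z=u(X)v(Y)$. Expanding $\Ex[(1+s-u)(1+t-v)]\ge0$ gives $\Ex Z-1\ge-st$. Also, $Z=(1+s)(1+t)\ge1+s+t$ with probability at least $w$. Bernoulli's inequality and the binomial theorem give $z^k\ge1+k(z-1)+\binom k2[z-1]_+^2$ for $z\ge0$. Hence
\begin{align}
\Ex Z^k\ge1-kst+\binom k2w(s+t)^2\ge1+kst\big(2(k-1)w-1\big)\ge1 .
\end{align}

For $n>1$, condition on $(X^{n-1},Y^{n-1})$ and apply the case $n=1$. The left side of \eqref{eq:rh} is at least $\Ex[(\bar u(X^{n-1})\bar v(Y^{n-1}))^k]$, where $\bar u$ and $\bar v$ are the averages of $u$ and $v$ over the last coordinate. Induction completes the proof.
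\end{proof}

Both converses will be read off from the following consequence.

\begin{lemma}\label{lem:change}
Let $U$ and $U'$ be positive distributions such that $h=\log(U'/U)$ is additive, and let $W\approx U'$. For a scheme with $N$ cells, any union $\mathcal B$ of cells, and any $\gamma\in\mathbb R$,
\begin{align}
U^n(\mathcal B)\ge e^{-\gamma}\bigg(\frac{W^n(\mathcal B\cap\{S_n[h]\le\gamma\})}{N}\bigg)^{2k(U')}.
\end{align}
\end{lemma}

\begin{proof}
The set $\mathcal B\cap\{S_n[h]\le\gamma\}$ is a union of cells, and we may assume it is nonempty. One of these cells, say $\cR$, carries at least a fraction $1/N$ of its $W^n$-probability. On $\cR$ we have $U^n\ge e^{-\gamma}U'^{\,n}$ pointwise. By Lemma~\ref{lem:rect}, $U^n(\mathcal B)\ge e^{-\gamma}U'^{\,n}(\cR)\ge e^{-\gamma}W^n(\cR)^{2k(U')}$.
\end{proof}

\subsection{The Projection}

The next lemma is classical \cite{Csiszar,AH}; we recall its proof.

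\begin{lemma}\label{lem:proj}
The minimizer $P^*$ in \eqref{eq:E} is unique and positive. The function $\jmath:=\log(P^*/Q)$ is additive, and $\Ex_P\,\jmath=E(P\|Q)$.
\end{lemma}

\begin{proof}
Uniqueness follows from strict convexity. Suppose that $P^*$ had a zero entry. Moving a fraction $t$ of the way toward the positive feasible point $P$ would change the objective by $c\,t\log t+O(t)$ with $c>0$, which is negative for small $t$. So $P^*$ is positive. The Lagrange condition for the linear marginal constraints then says that $\jmath$ is additive. Hence $\Ex_P\,\jmath=\Ex_{P^*}\jmath=E(P\|Q)$.
\end{proof}

\section{Neyman-Pearson-Like Testing Scheme}\label{sec:test}

For $r\ge0$, consider the convex program
\begin{align}\label{eq:J}
J(r):=\min\big\{D(\tilde Q\|Q):\ \tilde P\approx\tilde Q,\ D(\tilde P\|P)\le r\big\}
\end{align}
over pairs $(\tilde P,\tilde Q)$. Eliminating one variable or the other gives the two expressions used in \cite{W}:
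\begin{align}
J(r)=\min\{D(\tilde Q\|Q):E(\tilde Q\|P)\le r\}=\min\{E(\tilde P\|Q):D(\tilde P\|P)\le r\}.
\end{align}
The function $J$ is convex and nonincreasing. It is continuous on $(0,\infty)$ by convexity, and at $0$ by compactness of the set of pairs. Moreover, $J(0)=E(P\|Q)$, and $J(r)=0$ exactly when $r\ge\bar r:=E(Q\|P)$. Thus $\lambda(r):=J(r)-r$ is strictly decreasing, and it maps $(0,\bar r)$ onto $(-E(Q\|P),E(P\|Q))$.

For a pair $(P',Q')$ of positive distributions, write
\begin{align}
\ell_P=\log\frac{P'}{P},\qquad \ell_Q=\log\frac{Q'}{Q},\qquad \Lambda=\ell_Q-\ell_P .
\end{align}

\begin{theorem}\label{thm:pair}
Let $0<r<\bar r$ and $\lambda=\lambda(r)$. The program \eqref{eq:J} has a unique solution $(P^\lambda,Q^\lambda)$, and $D(P^\lambda\|P)=r$. This solution is the only positive pair $(P',Q')$ with the following properties:\footnote{Additivity of $\ell_P$ means that $P'$ and $P$ have the same cross ratios. In the notation of \cite{W}, this is the condition $P'\in\mathcal E(\theta^{\mathsf{xy}}(P))$, and likewise for $Q'$.}
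\begin{itemize}
\item[(i)] $P'\approx Q'$, and $\ell_P$ and $\ell_Q$ are additive;
\item[(ii)] $\ell_P=a\,\ell_Q+b$ for some constants $a\ne0$ and $b$;
\item[(iii)] $D(Q'\|Q)-D(P'\|P)=\lambda$;
\item[(iv)] $\Ex_Q\Lambda<\lambda<\Ex_P\Lambda$.
\end{itemize}
Furthermore, $a<0$.
\end{theorem}

\begin{proof}
We first show that, under (i)--(iii), property (iv) is equivalent to $a<0$. By (i) and (iii), $\Ex_{P'}\Lambda=\Ex_{Q'}\Lambda=\lambda$. Together with (ii), this gives
\begin{align}\label{eq:two}
\Lambda-\lambda=(1-a)\big(\ell_Q-D(Q'\|Q)\big)=(1-1/a)\big(D(P'\|P)-\ell_P\big).
\end{align}
By (ii), either of $P'=P$ and $Q'=Q$ implies the other. It would thus imply $P\approx Q$, contrary to $\bar r>0$. So $\Ex_Q\ell_Q<0<D(Q'\|Q)$ and $\Ex_P\ell_P<0<D(P'\|P)$. Averaging \eqref{eq:two} under $Q$ and under $P$ shows that (iv) holds if and only if $a<1$ and $1/a<1$, that is, $a<0$.

Next, let $-\rho$ be a subgradient of $J$ at $r$. Since $J(\bar r)<J(r)$, we have $\rho>0$. For all $\tilde P\approx\tilde Q$, with $\tilde r=D(\tilde P\|P)$,
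\begin{align}
L_\rho(\tilde P,\tilde Q):=D(\tilde Q\|Q)+\rho D(\tilde P\|P)\ge J(\tilde r)+\rho\tilde r\ge J(r)+\rho r .
\end{align}
Hence any solution of \eqref{eq:J} has $D(\tilde P\|P)=r$ and minimizes $L_\rho$ subject to $\tilde P\approx\tilde Q$. As in Lemma~\ref{lem:proj}, the minimizer is unique by strict convexity, and it is positive because $(P,P)$ is feasible. The Lagrange conditions read $\ell_Q=h+c_1$ and $\rho\,\ell_P=-h+c_2$, with $h$ additive and $c_1,c_2$ constant. So (i)--(iii) hold with $a=-1/\rho<0$, and (iv) follows.

Finally, let $(P',Q')$ satisfy (i)--(iv), and put $\rho'=-1/a>0$. Then $\ell_Q+\rho'\ell_P$ is a constant $c$. By additivity, all $\tilde P\approx\tilde Q$ satisfy
\begin{align}
L_{\rho'}(\tilde P,\tilde Q)=D(\tilde Q\|Q')+\rho'D(\tilde P\|P')+c .
\end{align}
Thus $(P',Q')$ minimizes $L_{\rho'}$, so it solves \eqref{eq:J} for $r'=D(P'\|P)$. Now (iii) says that $\lambda(r')=\lambda(r)$. Hence $r'=r$ and $(P',Q')=(P^\lambda,Q^\lambda)$.
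\end{proof}

For $-E(Q\|P)<\lambda<E(P\|Q)$, let $\Lambda_\lambda$ be the function $\Lambda$ of the pair $(P^\lambda,Q^\lambda)$. For $\lambda=E(P\|Q)$, let $\Lambda_\lambda=\jmath$. For $\lambda=-E(Q\|P)$, let $\Lambda_\lambda=-\log(Q^*/P)$, where $Q^*$ attains $E(Q\|P)$. In every case $\Lambda_\lambda$ is additive.

In Watanabe's scheme $T_n^{\mathtt{NPl}}$ with threshold $\tau$, the encoders send their types, and the decoder accepts the null hypothesis when $\sum_{x,y}\mathsf t_{\bx}(x)\mathsf t_{\by}(y)\Lambda_\lambda(x,y)>\tau$. By additivity this sum equals $S_n[\Lambda_\lambda]/n$. The scheme is therefore symmetric, and
\begin{align}\label{eq:perf}
\alpha[T_n^{\mathtt{NPl}}]=P^n\big(S_n[\Lambda_\lambda]\le n\tau\big),\qquad
\beta[T_n^{\mathtt{NPl}}]=Q^n\big(S_n[\Lambda_\lambda]>n\tau\big).
\end{align}

\section{Large Deviation Regime}\label{sec:ld}

Let $F(r)$ be the supremum of $\liminf-\frac1n\log\beta[T_n]$ over zero-rate schemes with $\liminf-\frac1n\log\alpha[T_n]\ge r$.

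\begin{theorem}\label{thm:ld}
Let $0<r<\bar r$ and $\tau=\lambda=\lambda(r)$. For every $n$,
\begin{align}\label{eq:ld}
\alpha[T_n^{\mathtt{NPl}}]\le e^{-nD(P^\lambda\|P)}=e^{-nr},\qquad
\beta[T_n^{\mathtt{NPl}}]\le e^{-nD(Q^\lambda\|Q)}=e^{-nJ(r)} .
\end{align}
Moreover, $F(r)=J(r)$.
\end{theorem}

\begin{proof}
Both coefficients in \eqref{eq:two} are positive. Hence acceptance implies $S_n[\ell_Q]>nJ(r)$, that is, $Q^n<e^{-nJ(r)}(Q^\lambda)^n$ at the observed point. Likewise, rejection implies $S_n[\ell_P]\ge nr$, that is, $P^n\le e^{-nr}(P^\lambda)^n$. Summing over the two regions gives \eqref{eq:ld}, and thus $F(r)\ge J(r)$.

For the converse, take a zero-rate sequence admitted in the definition of $F(r)$. Fix $0<r'<r$ and $0<\delta<r-r'$, and let $(P',Q')$ solve \eqref{eq:J} for $r'$. We have $\Ex_{P'}\ell_P=r'$ and, by additivity, $\Ex_{P'}\ell_Q=J(r')$. By the law of large numbers, for all large $n$ at least one of the sets
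\begin{align}
\cA^c\cap\{S_n[\ell_P]\le n(r'+\delta)\},\qquad \cA\cap\{S_n[\ell_Q]\le n(J(r')+\delta)\}
\end{align}
has $P'^{\,n}$-probability at least $1/3$. Apply Lemma~\ref{lem:change} with $W=P'$, taking $(U,U')=(P,P')$ in the first case and $(U,U')=(Q,Q')$ in the second. Since $\log N=o(n)$ by \eqref{eq:N}, we obtain
\begin{align}
\alpha[T_n]\ge e^{-n(r'+\delta)-o(n)}\quad\text{or}\quad\beta[T_n]\ge e^{-n(J(r')+\delta)-o(n)} .
\end{align}
The first alternative fails for all large $n$, so $F(r)\le J(r')+\delta$. Now let $\delta\downarrow0$ and $r'\uparrow r$.
\end{proof}

\section{Second-Order Analysis}\label{sec:second}

In this section we abbreviate $E=E(P\|Q)$ and $S=S_n[\jmath]$, and $V$ denotes the variance of $\jmath$ under $P$. By Lemma~\ref{lem:proj}, under $P^n$ the sum $S$ has i.i.d.\ terms with mean $E$ and variance $V$. For $0<\varepsilon<1$, let
\begin{align}\label{eq:G}
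G_{\mathsf s}(\varepsilon):=\sup\Big\{\liminf_{n\to\infty}\frac{-\log\beta[T_n]-nE}{\sqrt n}:\ \{T_n\}\text{ is symmetric},\ \limsup_{n\to\infty}\alpha[T_n]\le\varepsilon\Big\}.
\end{align}
Define $G(\varepsilon)$ in the same way, with symmetry replaced by the condition $\log|\cM_1||\cM_2|=o(\sqrt n)$.

\begin{theorem}\label{thm:second}
For every $0<\varepsilon<1$,
\begin{align}
G_{\mathsf s}(\varepsilon)=G(\varepsilon)=\sqrt V\,\Phi^{-1}(\varepsilon).
\end{align}
If $V>0$, then for all large $n$ the scheme $T_n^{\mathtt{NPl}}$ with $\lambda=E$ and a suitable threshold satisfies $\alpha[T_n^{\mathtt{NPl}}]\le\varepsilon$ and
\begin{align}\label{eq:third}
-\log\beta[T_n^{\mathtt{NPl}}]\ge nE+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1).
\end{align}
\end{theorem}

If $V=0$, then $\jmath$ is constant, so $P^*=Q$, $\jmath=0$ and $E=0$. The test is then constant, which is why \eqref{eq:third} requires $V>0$, as does its proof in \cite{W}.

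We use the Berry-Esseen theorem \cite[Ch.~XVI.5]{Feller} in the following form. If $Z_1,Z_2,\ldots$ are i.i.d.\ and bounded, with mean $\mu$ and variance $\sigma^2>0$, then there is a constant $B$ such that, for all $n$ and $t$,
\begin{align}\label{eq:BE}
\Big|\Pr\Big(\sum_{i=1}^nZ_i\le n\mu+t\sigma\sqrt n\Big)-\Phi(t)\Big|\le\frac B{\sqrt n}.
\end{align}

\subsection{Proof of Achievability}

This half follows \cite{W}, with the estimate of \cite[Lemma~47]{PPV} written out. The scheme $T_n^{\mathtt{NPl}}$ is symmetric and sends $O(\log n)$ bits, so it belongs to both classes. If $V=0$, it suffices to accept always.

Let $V>0$, and let $B$ be the constant in \eqref{eq:BE} for $\jmath$ under $P$. For large $n$, take $\tau=\gamma/n$ with
\begin{align}
\gamma=nE+\sqrt{nV}\,\Phi^{-1}\big(\varepsilon-B/\sqrt n\big)=nE+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+O(1).
\end{align}
Then $\alpha[T_n^{\mathtt{NPl}}]\le\varepsilon$ by \eqref{eq:perf} and \eqref{eq:BE}. Since $\jmath$ is not constant, its variance under $P^*$ is also positive. By \eqref{eq:BE}, there is a constant $C$ such that $P^{*n}(t<S\le t+1)\le C/\sqrt n$ for all $t$. Using $Q^n=e^{-S}P^{*n}$, we get
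\begin{align}
\beta[T_n^{\mathtt{NPl}}]\le\sum_{m=0}^\infty e^{-\gamma-m}P^{*n}(\gamma+m<S\le\gamma+m+1)\le\frac{2Ce^{-\gamma}}{\sqrt n},
\end{align}
which proves \eqref{eq:third}. \hfill$\square$

\subsection{Proof of Converse}

We first record the bound \eqref{eq:main}.

\begin{proposition}\label{prop:converse}
Let $k=k(P^*)$. Every scheme $T_n$ with $N$ cells satisfies, for every $\gamma\in\mathbb R$,
\begin{align}
\beta[T_n]\ge e^{-\gamma}\bigg(\frac{\big[P^n(S\le\gamma)-\alpha[T_n]\big]_+}{N}\bigg)^{2k}.
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:change} with $(U,U',W)=(Q,P^*,P)$ and $\mathcal B=\cA$, and note that $P^n(\cA\cap\{S\le\gamma\})\ge P^n(S\le\gamma)-\alpha[T_n]$.
\end{proof}

Take a sequence of schemes from either class with $\limsup\alpha[T_n]\le\varepsilon$. By \eqref{eq:N}, $\log N=o(\sqrt n)$. Fix $g>\sqrt V\,\Phi^{-1}(\varepsilon)$ and put $\gamma=nE+g\sqrt n$. Then $P^n(S\le\gamma)$ tends to $\Phi(g/\sqrt V)$ if $V>0$, and it equals $1$ if $V=0$. In both cases the limit exceeds $\varepsilon$, so Proposition~\ref{prop:converse} yields
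\begin{align}
-\log\beta[T_n]\le nE+g\sqrt n+2k\log N+O(1)=nE+g\sqrt n+o(\sqrt n).
\end{align}
Letting $g\downarrow\sqrt V\,\Phi^{-1}(\varepsilon)$ completes the proof of Theorem~\ref{thm:second}. \hfill$\square$

\section{Conclusion and Discussion}\label{sec:conclusion}

Two facts account for the optimality of the Neyman-Pearson-like test. The Lagrange multipliers of the marginal constraints form an additive function, which the decoder can evaluate from the marginal types. Exchanging one positive distribution for another with the same marginals changes the logarithm of the probability of a rectangle by at most a constant factor, whatever the block length.

Watanabe \cite{W} observed that the second-order exponent is not meaningful for all zero-rate schemes, since the encoders could forward $n^\kappa$ raw symbols with $1/2<\kappa<1$, and he asked for an appropriate formulation. Theorem~\ref{thm:second} shows that $o(\sqrt n)$ bits is one such formulation. A variant of his example shows that $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$ unless $P=P^*$.

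Indeed, fix $c>0$, and let the encoders send their types together with their first $m=\lceil c\sqrt n\,\rceil$ symbols. The decoder accepts when
\begin{align}
S':=S+\sum_{i=1}^m\log\frac{P(x_i,y_i)}{P^*(x_i,y_i)}>nE+g\sqrt n .
\end{align}
Since $S'$ is the log-likelihood ratio of $P^m\times P^{*(n-m)}$ to $Q^n$, we have $\beta\le e^{-nE-g\sqrt n}$. Under $P^n$, the ratio $(S'-S)/\sqrt n$ tends in probability to $cD(P\|P^*)$. Hence $\limsup\alpha\le\varepsilon$ for every $g<\sqrt V\,\Phi^{-1}(\varepsilon)+cD(P\|P^*)$, which improves on $G(\varepsilon)$ when $P\ne P^*$.

With $O(\sqrt n)$ bits, Proposition~\ref{prop:converse} still limits the gain to order $\sqrt n$. We have not determined the exact second-order coefficient in that regime.

\end{document}
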